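\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem*{corollaryE}{Corollary E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Loop Structures on Anick Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Anick spaces are loop spaces at each odd prime $p$. The space $T_{2n-1}(p^r)$ has a classifying space exactly when $n$ divides $p-1$, or $r=1$ and $n$ divides $p(p-1)$. For $p\geqslant 5$ the remaining Anick spaces are not even $A_p$-spaces. The ingredients are a homological characterization of Anick spaces among $H$-spaces, a construction of Cooke, and a form of Ravenel's argument on the odd primary Kervaire invariant that applies to complexes with intermediate cells.
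\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

Let $p$ be an odd prime and let $n,r\geqslant 1$. The Anick space $T=T_{2n-1}(p^r)$ is a $p$-local $H$-space lying in a fibration sequence
\begin{equation}\label{eq:fib}
\Omega^2S^{2n+1}\longrightarrow S^{2n-1}\longrightarrow T\longrightarrow \Omega S^{2n+1}
\end{equation}
whose first map, followed by the double suspension, is the $p^r$th power map. We take $T$ to be the space constructed in \cite{GT10}. Its higher associativity is governed by the following condition:
\begin{equation}\label{eq:cond}
n\mid p-1,\qquad\text{or}\qquad r=1\ \text{ and }\ n\mid p(p-1).
\end{equation}

\begin{theoremA}
$T_{2n-1}(p^r)$ has the homotopy type of a loop space if and only if \eqref{eq:cond} holds.
\end{theoremA}

The obstruction is already present at the $p$th stage of Stasheff's hierarchy.

\begin{theoremB}
Suppose that $p^r>3$. If some multiplication on $T_{2n-1}(p^r)$ extends to an $A_p$-structure, then \eqref{eq:cond} holds.
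\end{theoremB}

To produce loop structures we need a way of recognizing $T$. Write $\Gamma[x]$ for the divided power algebra on a class $x$.

\begin{theoremC}
Let $n>1$ and let $Z$ be a connected $p$-local $H$-space of finite type. Suppose that
\begin{enumerate}
\item[(i)] $H^*(Z;\Z_{(p)})\cong\Gamma[x]/(p^rx)$ as a ring, where $|x|=2n$;
\item[(ii)] $H_*(Z;\F_p)\cong\Lambda(u)\otimes\F_p[v]$ as a Pontryagin ring, where $|u|=2n-1$ and $|v|=2n$.
\end{enumerate}
Then $Z\simeq T_{2n-1}(p^r)$.
\end{theoremC}

Whenever \eqref{eq:cond} holds and $n>1$, Section~\ref{sec:B} exhibits a classifying space $B(n,r)$ for $T$. We also obtain

\begin{corollaryD}
$T_{2n-1}(p^r)$ is a double loop space if and only if $n=1$ or $(n,r)=(p,1)$.
\end{corollaryD}

\begin{corollaryE}
For $p\geqslant 5$ the homotopy groups of $B(n,r)$ have exponent exactly $p^r$.
\end{corollaryE}

\subsection{History}

The existence of \eqref{eq:fib} was conjectured by Cohen, Moore and Neisendorfer and proved for $p\geqslant 5$ by Anick \cite{Ani93}. Anick and Gray \cite{AG95} found a multiplication on $T$, and Gray and Theriault \cite{GT10} gave a construction valid at all odd primes. For $p\geqslant 5$, Gray \cite{Gra17} showed that the multiplication can be chosen homotopy associative and homotopy commutative, and that the identity map then has order $p^r$.

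In these respects $T$ behaves like an odd sphere. By a theorem of Sullivan \cite{Sul74}, the $p$-complete sphere $S^{2n-1}$ is a loop space exactly when $n\mid p-1$. Loop structures on the fiber $S^{2n-1}\{p^r\}$ of the degree $p^r$ map were analyzed by Broto and Levi \cite{BL00}. As far as we know, the only Anick spaces previously known to be loop spaces are $T_1(p^r)$ (see the appendix of \cite{Gra17}) and $T_{2p-1}(p)\simeq\Omega S^3\langle 3\rangle$.

Candidates for the other classifying spaces have long been available. Cooke \cite{Coo79} constructed spaces with cohomology $\F_p[y]\otimes\Lambda(\beta y)$, $|y|=2n$, for $n\mid p(p-1)$. His conjecture that no other $n$ occurs was proved by Aguad\'e, Broto and Notbohm \cite{ABN94}. The difficulty is to identify the loop spaces of such examples. The uniqueness theorem \cite[4.9]{GT10} assumes a fibration as in \eqref{eq:fib}, which is not provided by Cooke's construction. The closest result to Theorem~C that we know is that of Theriault and Wu \cite{TW18}, who identified certain rank two Kac--Moody groups with $S^3\times T$ after looping once.

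At $p=3$, the appendix of \cite{Gra17} (we refer to the arXiv version) states that homotopy associativity of $T$ forces $n$ to be a power of $3$. The argument there uses an attaching map in the projective plane that suspends trivially, and so it concerns the multiplications constructed in \cite{GT10}. The statement does not extend to all multiplications: by Theorem~A, $T_3(3^r)$ and $T_{11}(3)$ are loop spaces. Our proof of Theorem~B does not cover $p^r=3$, because Ravenel's nonexistence theorem \cite{Rav78} fails at $3$. For the relation between $3$-primary Anick spaces and the Kervaire invariant, see \cite{Ame20}.

\subsection{Methods}

In Section~\ref{sec:T} we collect the known properties of $T$ that we need.

In Section~\ref{sec:rec} we prove Theorem~C by extending a map $Z\to T$ over one Moore cell at a time. The Hopf construction shows that each attaching map becomes trivial or highly divisible after suspension, and the exponent of $T$ then removes the obstruction. This use of the Hopf construction, and the device of comparing divisibility with an exponent, come from the study of $T$ itself in \cite{AG95}, \cite{GT10} and \cite[\S4.1]{Gra17}. We apply them to an unknown source, with $T$ as the target.

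In Section~\ref{sec:B} we build $B(n,r)$ by the method of Sullivan and Cooke and compute the integral cohomology ring of its loop space.

In Section~\ref{sec:obs} we extract a stable complex from the $p$th projective space of an $A_p$-structure. For $r>1$ it is excluded by the Hopf invariant one differential. For $r=1$ we use Ravenel's detection argument \cite{Rav78}, and check that the intermediate cells cannot interfere with his differential.

\subsection{Conventions and Notation}

Spaces and spectra are localized at $p$, except in Section~\ref{sec:B}, where they are $p$-completed. Homology and cohomology have coefficients in $\F_p$ unless others are displayed, and $\beta$ is the first Bockstein. We write $\nu$ for the $p$-adic valuation and set $q=2(p-1)$.

We write $P^m(p^s)=S^{m-1}\cup_{p^s}e^m$. For $m\geqslant 4$ its identity map has order $p^s$, and its self maps are determined up to homotopy by integral homology. We write $\gamma_j$ for the $j$th divided power of $x$. For $j>0$, the degree $2nj$ part of $\Gamma[x]/(p^rx)$ is cyclic of order $p^{r+\nu(j)}$ with generator $\gamma_j$. Over $\Z_{(p)}$ or $\Z_p$, the ring $\Gamma[x]$ has generators $x_0=x,x_1,x_2,\dots$ and relations $x_i^p=px_{i+1}$.

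\section{Properties of $T$}\label{sec:T}

We recall what is needed from \cite{GT10} and deduce a bound on the groups in which our obstructions will lie. Let $W_n$ be the fiber of the double suspension $S^{2n-1}\to\Omega^2S^{2n+1}$, and let $BW_n$ be its classifying space.

\begin{theorem}[{\cite{GT10}; see also \cite[\S1.3, \S2.5]{Gra17}}]\label{thm:GT}
For every odd prime $p$ the $H$-space $T$ has the following properties.
\begin{enumerate}
\item[(a)] $H^*(T;\Z_{(p)})\cong\Gamma[x]/(p^rx)$ with $|x|=2n$.
\item[(b)] $H^*(T)\cong\Lambda(\bar u)\otimes\Gamma[\bar v]$ with $|\bar u|=2n-1$ and $|\bar v|=2n$.
\item[(c)] $\Sigma T\wedge T$ is a wedge of Moore spaces.
\item[(d)] There is a fibration sequence $T\to\Omega S^{2n+1}\{p^r\}\to BW_n$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:exp}
If $n>1$ and $k\geqslant 1$, then $p^{r+k-1}$ annihilates $[P^{2np^k-1}(p^{r+k}),T]$.
\end{lemma}

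\begin{proof}
Put $m=2np^k-1$ and $s=r+k-1$. We first show that $p^s$ annihilates $\pi_{m-1}(T)$ and $\pi_m(T)$. By \ref{thm:GT}(d) there is an exact sequence
\[
\pi_i(W_n)\longrightarrow\pi_i(T)\longrightarrow\pi_{i+1}(S^{2n+1}\{p^r\}).
\]
The right hand group is annihilated by $p^r$ \cite{Nei83}, and the left hand group by $p$ (\cite{CMN79}, and \cite{Nei81} for $p=3$). This settles the case $k\geqslant 2$. In low dimensions $W_n$ is the Moore space $P^{2np-2}(p)$, so that $\pi_i(W_n)=0$ for $2np-3<i<2np+2p-6$. This range includes $i=2np-2$ and $i=2np-1$, which settles the case $k=1$.

Now let $f\colon P^m(p^{s+1})\to T$. Its restriction to $S^{m-1}$ extends to a map $g\colon P^m(p^s)\to T$. Let $\sigma\colon P^m(p^{s+1})\to P^m(p^s)$ be the standard map of degree one on the bottom cell. Then $f-g\sigma$ comes from $\pi_m(T)$, so $p^sf=p^s(g\sigma)=(p^sg)\sigma=0$.
\end{proof}

\section{Recognizing Anick Spaces}\label{sec:rec}

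In this section we prove Theorem~C. In \ref{ss:div} we show that the attaching maps of $Z$ are divisible after one suspension, provided the preceding skeleton agrees with that of $T$. In \ref{ss:ind} we carry out the induction.

Let $Z$ be as in Theorem~C and put $e_j=r+\nu(j)$. By (i), the only nonzero reduced integral homology groups of $Z$ are $H_{2nj-1}(Z;\Z_{(p)})=\Z/p^{e_j}$ for $j\geqslant 1$. In particular the $H$-space $Z$ is simply connected. It therefore has a homology decomposition $Z\simeq\bigcup Z_j$, where $Z_1=P^{2n}(p^r)$ and there are cofibration sequences
\[
P^{2nj-1}(p^{e_j})\xrightarrow{\ a_j\ }Z_{j-1}\longrightarrow Z_j\xrightarrow{\ \pi\ }P^{2nj}(p^{e_j}).
\]
We call a map $Z_j\to T$ \emph{good} if it induces an isomorphism on $H^i(-;\Z_{(p)})$ for $i\leqslant 2nj$.

\subsection{Divisibility of the Attaching Maps}\label{ss:div}

Fix $j\geqslant 2$, and write $N=2nj$, $e=e_j$ and $A=P^N(p^e)$. Thus $\Sigma a_j$ is a map $A\to\Sigma Z_{j-1}$.

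\begin{lemma}\label{lem:w}
Suppose there is a good map $\phi\colon Z_{j-1}\to T$. Let $0<i<j$ and $s=\min(e_i,e_{j-i})$. Then there are maps
\[
w_1\colon P^N(p^s)\to A,\qquad w_2\colon P^{N-1}(p^s)\to A
\]
which are nonzero on $H_N$ and $H_{N-1}$ respectively, and whose compositions with $\Sigma a_j$ are null homotopic.
\end{lemma}

\begin{proof}
The map $\phi$ is $(N-2)$-connected, and both spaces are $(2n-2)$-connected. Hence
\[
\Sigma\phi\wedge\phi\colon\Sigma Z_{j-1}\wedge Z_{j-1}\to\Sigma T\wedge T
\]
is $(N+2n-2)$-connected, and $N+2n-2\geqslant N+2$. The mod $p^s$ Hurewicz homomorphism is onto for a wedge of Moore spaces. By \ref{thm:GT}(c), it is therefore onto for $\Sigma Z_{j-1}\wedge Z_{j-1}$ in degrees at most $N+1$.

The classes $v^i$ and $v^{j-i}$ are reductions of mod $p^s$ classes by the choice of $s$, and $uv^{j-i-1}$ is the reduction of an integral class. So there are maps from $P^{N+1}(p^s)$ and $P^N(p^s)$ to $\Sigma Z_{j-1}\wedge Z_{j-1}$ carrying the top mod $p$ classes to the suspensions of $v^i\otimes v^{j-i}$ and $v^i\otimes uv^{j-i-1}$. Compose these with the Hopf construction $\Sigma Z\wedge Z\to\Sigma Z$, which induces the Pontryagin product up to sign. For dimensional reasons we obtain maps
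\[
\omega_1\colon P^{N+1}(p^s)\to\Sigma Z_j,\qquad \omega_2\colon P^{N}(p^s)\to\Sigma Z_j.
\]
They carry the top classes to the suspensions of $\pm v^j$ and $\pm uv^{j-1}$. These classes are nonzero by (ii), and they remain nonzero under $\Sigma\pi\colon\Sigma Z_j\to\Sigma A$.

Let $\Phi$ be the fiber of $\Sigma Z_{j-1}\to\Sigma Z_j$. By the Blakers--Massey theorem the canonical map $A\to\Phi$ is $(N+2n-3)$-connected. The adjoint of $\omega_\epsilon$ has a source of dimension at most $N$, so its composition with $\Omega\Sigma Z_j\to\Phi$ lifts to a map $w_\epsilon$ into $A$. Then $(\Sigma a_j)w_\epsilon$ factors through two consecutive maps of a fibration sequence, and is null homotopic. Composing with the natural map $\Phi\to\Omega\Sigma A$ shows that $\Sigma w_\epsilon\simeq\pm(\Sigma\pi)\omega_\epsilon$. This gives the assertion about homology.
\end{proof}

\begin{proposition}\label{prop:div}
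Suppose there is a good map $Z_{j-1}\to T$.
\begin{enumerate}
\item[(a)] If $j$ is not a power of $p$, then $\Sigma a_j$ is null homotopic.
\item[(b)] If $j=p^k$, then $\Sigma a_j$ is divisible by $p^{r+k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), apply \ref{lem:w} with $i=p^{\nu(j)}$. Then $s=e$, and $w_1$ is a self map of $A$ which is nonzero on $H_N$. It is thus an equivalence.

For (b), take $i=p^{k-1}$, so that $s=r+k-1=e-1$. Let $A'$ be the cofiber of
\[
(w_1,w_2)\colon P^N(p^{e-1})\vee P^{N-1}(p^{e-1})\to A.
\]
Then $\Sigma a_j$ factors through $A\to A'$. Since $w_1$ is nonzero on $H_N$, it is injective on $H_{N-1}(-;\Z_{(p)})$. The reduced integral homology of $A'$ is therefore concentrated in degree $N-1$, where there is an exact sequence
\[
0\to\Z/p^{e-1}\to\Z/p^e\to H_{N-1}(A';\Z_{(p)})\to\Z/p^{e-1}\to 0.
\]
As $(w_1,w_2)$ is onto in mod $p$ homology, $\widetilde H_*(A')$ has dimension two. So $H_{N-1}(A';\Z_{(p)})$ is cyclic of order $p^e$, and $A'\simeq A$. The map $A\to A'$ has image of order $p$ in integral homology. Under this equivalence it is therefore a unit multiple of the degree $p^{e-1}$ map.
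\end{proof}

\subsection{The Induction}\label{ss:ind}

\begin{proof}[Proof of Theorem C]
The inclusion of the bottom Moore space is a good map $Z_1\to T$. We show that any good map $\phi\colon Z_{j-1}\to T$ extends to a good map on $Z_j$.

Since $T$ is an $H$-space, $\phi$ factors up to homotopy as
\[
Z_{j-1}\xrightarrow{\ E\ }\Omega\Sigma Z_{j-1}\longrightarrow T,
\]
and $Ea_j$ is adjoint to $\Sigma a_j$. If $j$ is not a power of $p$, then $\phi a_j$ is null homotopic by \ref{prop:div}(a). If $j=p^k$, then $\phi a_j$ is divisible by $p^{r+k-1}$ by \ref{prop:div}(b), and so it is null homotopic by \ref{lem:exp}. In either case $\phi$ extends to a map $\phi\colon Z_j\to T$.

By (i) and \ref{thm:GT}(a), both integral cohomology rings are $\Gamma[x]/(p^rx)$ through degree $2nj$, and $\phi^*\gamma_i$ is a unit multiple of $\gamma_i$ for $i<j$. Take $i$ as in the proof of \ref{prop:div}. Applying $\phi^*$ to $\gamma_i\gamma_{j-i}=\binom ji\gamma_j$ gives
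\[
\binom ji\phi^*\gamma_j=c\binom ji\gamma_j
\]
for a unit $c$. If $j$ is not a power of $p$, the binomial coefficient is a unit. If $j=p^k$, it has valuation one, while $\gamma_j$ has order $p^{r+k}\geqslant p^2$. In both cases $\phi^*\gamma_j$ is a generator, so the extension is good.

In the limit we obtain a map $Z\to T$ between simply connected $p$-local spaces of finite type which is an isomorphism on $H^*(-;\Z_{(p)})$. It is a homotopy equivalence.
\end{proof}

\section{Classifying Spaces}\label{sec:B}

Here we prove that \eqref{eq:cond} is sufficient. In \ref{ss:con} we form homotopy orbit spaces in the manner of \cite{Sul74} and \cite{Coo79}. In \ref{ss:loop} we verify the hypotheses of Theorem~C for their loop spaces.

\subsection{The Construction}\label{ss:con}

Fix a divisor $m$ of $p-1$ and an integer $s\geqslant 0$, and put
\[
(n,r)=\begin{cases}(m,s)&\text{if } s\geqslant 1,\\ (pm,1)&\text{if } s=0.\end{cases}
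\]
Every pair satisfying \eqref{eq:cond} arises in this way. We assume that $n>1$.

The group $\mu_m\subset\Z_p^\times$ of $m$th roots of unity acts on each $K(\Z_p,i)$. It therefore acts on the completion of $\Sigma^2K(\Z_p,1)$, which is the completed sphere $S^3$. The composition
\[
\Sigma^2K(\Z_p,1)\longrightarrow K(\Z_p,3)\xrightarrow{\ p^s\ }K(\Z_p,3)
\]
is equivariant. Let $E_s$ be the fiber of its completion. We have an equivariant fibration sequence
\[
K(\Z_p,2)\longrightarrow E_s\longrightarrow S^3.
\]
Let $B_0\to B=B(n,r)$ be obtained from the first map by taking homotopy orbits and completing. Since $m$ is prime to $p$, both spaces are simply connected. Their cohomology with coefficients in $\F_p$ or $\Z_p$ consists of the $\mu_m$-invariants in that of $K(\Z_p,2)$ and $E_s$.

Let $t$ generate $H^2(K(\Z_p,2);\Z_p)$. Then $H^*(B_0;\Z_p)=\Z_p[t^m]$, and $\Omega B_0\simeq S^{2m-1}$ is Sullivan's sphere.

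\begin{lemma}\label{lem:HB}
The only nonzero reduced $\Z_p$-cohomology groups of $B$ are among
\[
H^{2mj+1}(B;\Z_p)=\Z_p/(jp^s),\qquad j\geqslant 1.
\]
Furthermore $H^*(B)=\F_p[y]\otimes\Lambda(z)$, where $|y|=2n$, $|z|=2n+1$, and $y$ restricts to $t^n\in H^*(B_0)$.
\end{lemma}

\begin{proof}
Let $\iota$ be a suitable generator of $H^3(S^3;\Z_p)$. In the Serre spectral sequence for $E_s$ we have $d(t^i)=ip^st^{i-1}\iota$. So the reduced $\Z_p$-cohomology of $E_s$ consists of the groups $\Z_p/(ip^s)$ generated by $t^{i-1}\iota$. Likewise $H^*(E_s)$ is $\F_p[t]\otimes\Lambda(\iota)$ if $s\geqslant 1$, and $\F_p[t^p]\otimes\Lambda(t^{p-1}\iota)$ if $s=0$. The group $\mu_m$ acts on $t$ and $\iota$ through the same faithful character. Taking invariants gives the result, with $y=t^n$ and $z=t^{n-1}\iota$.
\end{proof}

In particular the homotopy groups of $B$ are finite $p$-groups. Thus $\Omega B$ is also a $p$-local space of finite type, and its reduced cohomology is the same with coefficients in $\Z_p$ or $\Z_{(p)}$.

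\subsection{The Loop Space of $B(n,r)$}\label{ss:loop}

Let $F$ be the fiber of $B_0\to B$.

\begin{lemma}\label{lem:F}
$H^*(F;\Z_p)\cong\Gamma[x]$ with $|x|=2m$, and $t^m$ restricts to $p^sx$.
\end{lemma}

\begin{proof}
The Eilenberg--Moore spectral sequence for $H^*(F)$ has
\[
E_2=\Tor_{H^*(B)}(\F_p,H^*(B_0))=\F_p[t^m]/(t^n)\otimes\Gamma[\sigma z],\qquad|\sigma z|=2n.
\]
This has dimension one in each total degree $2mj$ and is zero otherwise. So the spectral sequence collapses, and $H^*(F;\Z_p)$ is $\Z_p$ in each degree $2mj$ and zero otherwise.

Next consider the Serre spectral sequence
\[
E_2^{a,b}=H^a(B;H^b(F;\Z_p))\Longrightarrow H^{a+b}(B_0;\Z_p).
\]
By \ref{lem:HB}, the terms with $a>0$ are finite and lie in odd total degrees. Hence every nonzero differential starts in the column $a=0$. The abutment is even, so all the terms with $a>0$ are killed. The index of the image of $H^{2mj}(B_0;\Z_p)$ in $H^{2mj}(F;\Z_p)$ is therefore the product of the orders of the terms of total degree $2mj+1$. This is
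\[
\prod_{i=1}^j|\Z_p/(ip^s)|=|\Z_p/(j!\,p^{sj})|.
\]
It follows that $H^*(F;\Z_p)$ is the subring of $\mathbb{Q}_p[t^m]$ with basis $t^{mj}/(j!\,p^{sj})$, $j\geqslant 0$. Set $x=t^m/p^s$.
\end{proof}

\begin{theorem}\label{thm:loop}
$\Omega B(n,r)\simeq T_{2n-1}(p^r)$.
\end{theorem}

\begin{proof}
The fibration $S^{2m-1}\to\Omega B\to F$ is induced from the path fibration of $B_0$. By \ref{lem:F} its Euler class is $p^sx$, which is not a zero divisor. The Gysin sequence gives a ring isomorphism
\[
H^*(\Omega B;\Z_p)\cong\Gamma[x]/(p^sx),\qquad |x|=2m.
\]
For $s\geqslant 1$ this is hypothesis (i) of Theorem~C. For $s=0$, setting $x_0=0$ in the relations $x_i^p=px_{i+1}$ identifies the ring with $\Gamma[x_1]/(px_1)$, where $|x_1|=2pm$. So (i) holds in this case too.

For (ii) we use the spectral sequence of algebras
\[
\Ext_{H^*(B)}(\F_p,\F_p)=\Lambda(u)\otimes\F_p[v]\Longrightarrow H_*(\Omega B).
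\]
The generators have total degrees $2n-1$ and $2n$ and lie in filtration one. All classes of higher filtration have larger degree, so the generators are permanent cycles and the spectral sequence collapses. Each total degree has dimension at most one, so there are no extension problems. Theorem~C now applies.
\end{proof}

\section{Obstructions to $A_p$-Structures}\label{sec:obs}

The aim of this section is to prove Theorem~B. Since $n=1$ satisfies \eqref{eq:cond}, we assume throughout that $n>1$ and that $T$ is given an arbitrary $A_p$-structure. In \ref{ss:proj} we reduce to a stable question. We treat $r>1$ in \ref{ss:r2} and $r=1$ in \ref{ss:r1}.

\subsection{The Projective Space}\label{ss:proj}

By \cite{Sta63} there are projective spaces
\[
\Sigma T=X_1\subset X_2\subset\dots\subset X_p=X,\qquad X_i/X_{i-1}\simeq(\Sigma T)^{\wedge i},
\]
and $X$ is the mapping cone of a quasifibration $T^{*p}\to X_{p-1}$ with fiber $T$.

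\begin{proposition}\label{prop:X}
\begin{enumerate}
\item[(a)] In degrees at most $2np$, the group $\widetilde H^d(X)$ is $\F_p$ for $d=2ni$ with $1\leqslant i\leqslant p$ and for $d=2ni+1$ with $1\leqslant i<p$. It is zero otherwise.
\item[(b)] If $y$ generates $H^{2n}(X)$, then $y^p\neq 0$.
\item[(c)] For $1\leqslant i<p$, we have $\beta y^i\neq 0$ if $r=1$, and $\beta y^i=0$ if $r>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In degrees below $2np$, the ring $H^*(T)$ is generated by $\bar u$ and $\bar v$. These classes are primitive for dimensional reasons. Hence $H_*(T)$ agrees with $\Lambda(u)\otimes\F_p[v]$ as an algebra in these degrees, whatever the multiplication.

The $E^1$-term of the homology spectral sequence of the filtration of $X$ is the bar construction on $H_*(T)$, truncated at length $p$. Words of length $p+1$ would have degree at least $2n(p+1)$. So in total degrees at most $2np$ the $E^2$-term is $\Gamma[\sigma u]\otimes\Lambda(\sigma v)$. Its classes in degrees $2ni$ and $2ni+1$ both have filtration $i$, and no class has filtration above $p$. There is no room for further differentials in this range, which proves (a).

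The class in degree $2ni+1$ is the sum of the $i$ words $[u|\cdots|v|\cdots|u]$. If $r=1$, its homology Bockstein is a unit multiple of $i[u|\cdots|u]$. Thus $\beta\colon H^{2ni}(X)\to H^{2ni+1}(X)$ is nonzero for $1\leqslant i<p$. If $r>1$, then $\beta y=0$. So (c) follows from (b).

For (b), use the relative Serre spectral sequence of the quasifibration:
\[
E_2^{a,b}=H^a(X_{p-1})\otimes H^b(CT,T)\Longrightarrow\widetilde H^{a+b}(X).
\]
It is a spectral sequence of $H^*(X_{p-1})$-modules. Its bottom row is $b=2n$, and $y^i$ is represented there by $y^{i-1}\otimes y$. In total degrees at most $2np$, both $a$ and $b$ are congruent to $0$ or $1$ modulo $2n$. Since $2n\geqslant 4$, there is nothing in total degree $2ni-1$ for $i\leqslant p$. So $y^{i-1}\otimes y$ is not a boundary unless it is zero in $E_2$. Restriction from $X$ to $X_{p-1}$ is an isomorphism in degrees at most $2np-2$, and (b) follows by induction on $i$.
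\end{proof}

\begin{lemma}\label{lem:n}
$n=p^jm$ with $m\mid p-1$, and $\cP^{p^j}y\neq 0$.
\end{lemma}

\begin{proof}
We have $\cP^ny=y^p\neq 0$. By the Adem relations, $\cP^{p^j}y\neq 0$ for some $j$ with $p^j\leqslant n$. This class has even degree at most $2np$, so $n\mid p^j(p-1)$ by \ref{prop:X}(a). Write $n=p^am$ with $a\leqslant j$ and $m\mid p-1$. Then $p^j\leqslant n<p^{a+1}$, so $a=j$.
\end{proof}

If $j=0$, then \eqref{eq:cond} holds. Suppose from now on that $j\geqslant 1$. Put $l=(p-1)/m$, so that $2nl=qp^j$. We note that
\begin{equation}\label{eq:res}
2p\mid 2n,\qquad\text{and}\qquad q\mid 2ni\iff l\mid i.
\end{equation}

Give $\Sigma^{-2n}\Sigma^\infty X$ a minimal cell structure, and let $C$ be its skeleton of dimension $qp^j-1$. The spectrum $C$ has one cell in each of the dimensions $2ni$ and $2ni+1$ for $0\leqslant i<l$. The next cell is attached by a map
\[
f\colon S^{qp^j-1}\to C,
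\]
and $\cP^{p^j}$ is nonzero on the bottom class of the cofiber $C_f$.

\subsection{The Case $r>1$}\label{ss:r2}

We use the solution of the odd primary Hopf invariant one problem \cite{Liu62}, \cite{SY61}. In the Adams spectral sequence of the sphere,
\begin{equation}\label{eq:d2}
d_2h_j=a_0b_{j-1}\neq 0\qquad(j\geqslant 1)
\end{equation}
up to a unit.

\begin{proposition}\label{prop:r2}
If $j\geqslant 1$, then $r=1$.
\end{proposition}

\begin{proof}
Suppose $r>1$. The Bockstein vanishes on $H^*(C)$ by \ref{prop:X}, and the reduced powers vanish by \eqref{eq:res}. So the Adams $E_2$-term of $C$ is a sum of copies of that of the sphere, one for each cell. In particular the inclusion $\kappa\colon S^0\to C$ is injective on $E_2$.

The extension $H^*(C_f)$ determines a permanent cycle in $E_2^{1,qp^j}(C)$. For the sphere, $E_2^{1,t}$ is zero unless $t=1$ or $q\mid t$. By \eqref{eq:res}, only the bottom cell contributes to $E_2^{1,qp^j}(C)$. Since $\cP^{p^j}$ acts nontrivially, the permanent cycle is a nonzero multiple of $\kappa_*h_j$. But $d_2\kappa_*h_j=\kappa_*d_2h_j\neq 0$ by \eqref{eq:d2}, a contradiction.
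\end{proof}

\subsection{The Case $r=1$}\label{ss:r1}

We now assume $r=1$ and $p\geqslant 5$. Let $M=S^0\cup_pe^1$. By \ref{prop:X}(c), $C$ is filtered with quotients $\Sigma^{2ni}M$ for $0\leqslant i<l$. Let $\kappa\colon M\to C$ be the inclusion of the first stage. Each quotient has even $BP$-homology, and every $BP_*BP$-comodule splits according to degree modulo $q$. By \eqref{eq:res} we get a splitting of comodules
\begin{equation}\label{eq:split}
BP_*C\cong\bigoplus_{i=0}^{l-1}\Sigma^{2ni}BP_*/p.
\end{equation}
Write $\Ext(-)$ for $\Ext_{BP_*BP}(BP_*,-)$. The map $f$ is zero in $BP$-homology, so $BP_*C_f$ determines a permanent cycle in $\Ext^{1,qp^j}(BP_*C)$. Only the summand $i=0$ contributes to this group. The permanent cycle is therefore $\kappa_*\xi$ for a class
\[
\xi\in\Ext^{1,qp^j}(BP_*/p).
\]

Let $E$ be Morava $E$-theory for the Honda formal group of height $h=p-1$ over $\F_{p^h}$. Let $G\cong C_p\rtimes C_{h^2}$ be a maximal finite subgroup of the stabilizer group. For a finite spectrum $Y$, the Adams--Novikov spectral sequence maps naturally to the homotopy fixed point spectral sequence
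\[
E_2^{s,t}(Y)=H^s(G;E_tY)\Longrightarrow\pi_{t-s}(E\wedge Y)^{hG}.
\]

\begin{theorem}[{Hopkins--Miller; see \cite[\S2]{Nav10}}]\label{thm:HM}
In positive cohomological degrees, $H^*(G;E_*)$ agrees with
\[
\F_{p^h}[\alpha_1,\beta_1,\Delta^{\pm1}]/(\alpha_1^2),
\]
where $\alpha_1$, $\beta_1$ and $\Delta$ have bidegrees $(s,t)=(1,2h)$, $(2,2ph)$ and $(0,2ph^2)$. The first nonzero differential is $d_{2p-1}$. It is $\F_{p^h}$-linear, and up to a unit
\[
d_{2p-1}(\beta_1\Delta^k)=k\,\alpha_1\beta_1^{\,p}\Delta^{k-1}.
\]
\end{theorem}

The group $G$ contains the central subgroup $\mu_{p-1}$, so $E_2^{s,t}(S^0)$ and $E_2^{s,t}(M)$ vanish unless $q\mid t$. Hence $E_2=E_{2p-1}$ for both spectra. From \ref{thm:HM} and the coefficient sequence we also have, for $s>0$,
\begin{equation}\label{eq:sparse}
H^s(G;E_t/p)=0\quad\text{unless}\quad t\equiv 0\ \text{or}\ -2\pmod{2p}.
\end{equation}

Let $\bar\xi\in E_2^{1,qp^j}(M)$ be the image of $\xi$. The next two lemmas are Ravenel's argument (\cite{Rav78}, \cite[\S6.4]{Rav86}), arranged for the Moore spectrum.

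\begin{lemma}\label{lem:det}
$\bar\xi\neq 0$.
\end{lemma}

\begin{proof}
We use the exact sequence
\[
\Ext^{1,qp^j}(BP_*)\to\Ext^{1,qp^j}(BP_*/p)\to\Ext^{2,qp^j}(BP_*).
\]
The left hand group is cyclic, and a generator reduces to $v_1^{p^j-1}t_1$. By Miller, Ravenel and Wilson \cite{MRW77} (see also \cite[\S6.4]{Rav86}), the right hand group is generated by the elements $\beta_{cp^k/p^k}$ with $0\leqslant k<j$ and $c(p+1)=p^{j-k}+1$. Here $\beta_{cp^k/p^k}$ is the image of the mod $p$ cocycle
\[
v_1^{-p^k}\bigl(\eta_R(v_2)^{cp^k}-v_2^{cp^k}\bigr).
\]
Since $\eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1$ modulo $p$, this cocycle is congruent modulo $v_1$ to $c\,v_2^{(c-1)p^k}t_1^{p^{k+1}}$. Also $c=1$ only when $k=j-1$. Therefore $\xi$ is represented by a cocycle congruent to $\lambda t_1^{p^j}$ modulo $(v_1,v_2)$, for some $\lambda\in\F_p$. The Thom reduction $BP\to H\F_p$ sends every $v_i$ to zero. As $\cP^{p^j}$ acts nontrivially in $C_f$, we must have $\lambda\neq 0$.

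Let $\mathfrak m$ be the maximal ideal of $E_0$. Since $h>2$, both $v_1$ and $v_2$ vanish in $E_*/\mathfrak m$. The group $C_p$ acts trivially on $E_*/\mathfrak m$. So the image of $\bar\xi$ in
\[
H^1(C_p;E_{qp^j}/\mathfrak m)\cong\operatorname{Hom}(C_p,\F_{p^h})
\]
is, up to a unit, the homomorphism $g\mapsto t_1(g)^{p^j}$. In the endomorphism ring of the formal group, $g\equiv 1\pm t_1(g)S$ modulo $S^2$, where $S^h=p$. If $g$ has order $p$, then $g-1$ has valuation $1/(p-1)$, which is the valuation of $S$. Thus $t_1(g)\neq 0$.
\end{proof}

\begin{lemma}\label{lem:diff}
If $j\geqslant 2$, then $d_{2p-1}\bar\xi\neq 0$ in $E_2^{2p,\,qp^j+2p-2}(M)$.
\end{lemma}

\begin{proof}
The cofibration $S^0\to S^0\to M$ gives a short exact sequence in $E$-homology. So the connecting homomorphism
\[
\delta\colon H^s(G;E_t/p)\to H^{s+1}(G;E_t)
\]
commutes with the differentials up to sign. By \ref{thm:HM} we have $H^1(G;E_{qp^j})=0$, so $\delta\bar\xi\neq 0$ by \ref{lem:det}. Comparing degrees, $\delta\bar\xi$ is a nonzero multiple of $\beta_1\Delta^k$ with
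\[
k=\frac{p^{j-1}-1}{p-1}\equiv 1\pmod p.
\]
Hence $d_{2p-1}\delta\bar\xi\neq 0$.
\end{proof}

It remains to show that this differential persists in $C$, whose cells may be attached to one another in an unknown way.

\begin{proposition}\label{prop:r1}
If $r=1$ and $p\geqslant 5$, then $j\leqslant 1$.
\end{proposition}

\begin{proof}
Suppose $j\geqslant 2$. By \eqref{eq:split} we have
\[
E_2^{s,t}(C)=\bigoplus_{i=0}^{l-1}H^s(G;E_{t-2ni}/p),
\]
and $\kappa_*$ is the inclusion of the first summand. So $\theta=\kappa_*d_{2p-1}\bar\xi$ is nonzero in $E_2(C)$ by \ref{lem:diff}. On the other hand $\kappa_*\bar\xi$ is a permanent cycle, so $\theta$ is zero in $E_{2p-1}(C)$. It must therefore be hit by a differential $d_\rho$ with $2\leqslant\rho\leqslant 2p-2$.

The source of this differential has bidegree $(s,t)$, where $s=2p-\rho$ and $t=qp^j+s-1$. Since $2p$ divides both $qp^j$ and $2n$, we have for every $i$
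\[
t-2ni\equiv s-1\pmod{2p},\qquad 1\leqslant s-1\leqslant 2p-3.
\]
By \eqref{eq:sparse} it follows that $E_2^{s,t}(C)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \ref{lem:n}, $n=p^jm$ with $m\mid p-1$. If $r>1$, then $j=0$ by \ref{prop:r2}. If $r=1$, then $p\geqslant 5$ by hypothesis, and $j\leqslant 1$ by \ref{prop:r1}.
\end{proof}

\begin{remark*}
The only properties of $X$ used after \ref{prop:X} are the three listed there. For $p\geqslant 5$ the argument thus shows that the restriction $n\mid p(p-1)$ of \cite{ABN94} is already forced by the cohomology in degrees at most $2np$.
\end{remark*}

\section{The Classification}

We now assemble the results. For $p^r=3$, which Theorem~B does not cover, we need the solution of Cooke's conjecture.

\begin{theorem}[{\cite{ABN94}}]\label{thm:ABN}
Let $p$ be odd. If a space has mod $p$ cohomology $\F_p[y]\otimes\Lambda(\beta y)$ with $|y|=2n$, then $n\mid p(p-1)$.
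\end{theorem}

\begin{proof}[Proof of Theorem A]
The space $T_1(p^r)$ is a double loop space by the appendix of \cite{Gra17}, so let $n>1$. If \eqref{eq:cond} holds, then $T$ is a loop space by \ref{thm:loop}. The converse follows from Theorem~B unless $p=3$ and $r=1$.

Suppose then that $r=1$ and $T\simeq\Omega Y$ with $Y$ connected. Let $u$ and $v$ generate $H_{2n-1}(T)$ and $H_{2n}(T)$. The class $v$ is primitive and has nonzero Bockstein. By Browder's implication theorem \cite[Theorem 6.1]{Bro61} it has infinite implications. All $p$th powers of positive degree vanish in $H^*(T)$ by \ref{thm:GT}(b), so this means that $v^{p^k}\neq 0$ for all $k$. The coproduct of $uv^i$ contains the term $u\otimes v^i$, so $uv^i\neq 0$ as well. The commutator $[u,v]$ is primitive of degree $4n-1$, and so it vanishes, as does $u^2$. Counting dimensions gives $H_*(T)=\Lambda(u)\otimes\F_p[v]$.

The Rothenberg--Steenrod spectral sequence for $H^*(Y)$ therefore has $E_2=\F_p[y]\otimes\Lambda(z)$, with generators of degrees $2n$ and $2n+1$ in filtration one. It collapses for dimensional reasons. Since $r=1$, we may take $z=\beta y$. Now \ref{thm:ABN} gives $n\mid p(p-1)$.
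\end{proof}

\begin{proof}[Proof of Corollary D]
The case $n=1$ was just cited. The space $B(p,1)$ is the completion of $S^3\langle 3\rangle\simeq\Omega(BS^3\langle 4\rangle)$, so $T_{2p-1}(p)$ is a double loop space.

Conversely, suppose $n>1$ and $T\simeq\Omega Y$ with $Y$ a connected $H$-space. The map from the $p$th projective space $X$ to $Y$ is an isomorphism in cohomology through degree $2np$. By \ref{prop:X} and \ref{lem:n}, we have $n=p^jm$, and $\cP^{p^j}y$ is a nonzero multiple of $y^{l+1}$, where $l=(p-1)/m$. The class $y$ is primitive, and hence so is $y^{l+1}$. The coefficient of $y\otimes y^l$ in its coproduct is $l+1$, so $l=p-1$ and $m=1$. Theorem~A now gives $(n,r)=(p,1)$.
\end{proof}

\begin{proof}[Proof of Corollary E]
For $p\geqslant 5$ we have $p^r\pi_*(T)=0$ by \cite[Theorem A and Corollary D]{Gra17}, and $\pi_{2n-1}(T)=\Z/p^r$. The result follows from \ref{thm:loop}.
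\end{proof}

\begin{thebibliography}{MRW77}

\bibitem[ABN94]{ABN94}
J.~Aguad\'e, C.~Broto and D.~Notbohm, \emph{Homotopy classification of spaces with interesting cohomology and a conjecture of Cooke, I}, Topology \textbf{33} (1994), 455--492.

\bibitem[Ame20]{Ame20}
S.~Amelotte, \emph{The fibre of the degree $3$ map, Anick spaces and the double suspension}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 825--843.

\bibitem[Ani93]{Ani93}
D.~Anick, \emph{Differential algebras in topology}, Research Notes in Mathematics 3, A K Peters, 1993.

\bibitem[AG95]{AG95}
D.~Anick and B.~Gray, \emph{Small $H$ spaces related to Moore spaces}, Topology \textbf{34} (1995), 859--881.

\bibitem[BL00]{BL00}
C.~Broto and R.~Levi, \emph{Loop structures on homotopy fibers of self maps of spheres}, Amer. J. Math. \textbf{122} (2000), 547--580.

\bibitem[Bro61]{Bro61}
W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. \textbf{74} (1961), 24--51.

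\bibitem[CMN79]{CMN79}
F.~R. Cohen, J.~C. Moore and J.~A. Neisendorfer, \emph{The double suspension and exponents of the homotopy groups of spheres}, Ann. of Math. \textbf{110} (1979), 549--565.

\bibitem[Coo79]{Coo79}
G.~Cooke, \emph{Constructing spaces with interesting cohomology via $p$-actions on loop spaces}, Amer. J. Math. \textbf{101} (1979), 515--542.

\bibitem[Gra17]{Gra17}
B.~Gray, \emph{Abelian properties of Anick spaces}, Mem. Amer. Math. Soc. \textbf{246} (2017), no.~1162.

\bibitem[GT10]{GT10}
B.~Gray and S.~Theriault, \emph{An elementary construction of Anick's fibration}, Geom. Topol. \textbf{14} (2010), 243--275.

\bibitem[Liu62]{Liu62}
A.~Liulevicius, \emph{The factorization of cyclic reduced powers by secondary cohomology operations}, Mem. Amer. Math. Soc. \textbf{42} (1962).

\bibitem[MRW77]{MRW77}
H.~R. Miller, D.~C. Ravenel and W.~S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. \textbf{106} (1977), 469--516.

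\bibitem[Nav10]{Nav10}
L.~S. Nave, \emph{The Smith--Toda complex $V((p+1)/2)$ does not exist}, Ann. of Math. \textbf{171} (2010), 491--509.

\bibitem[Nei81]{Nei81}
J.~A. Neisendorfer, \emph{$3$-primary exponents}, Math. Proc. Cambridge Philos. Soc. \textbf{90} (1981), 63--83.

\bibitem[Nei83]{Nei83}
J.~A. Neisendorfer, \emph{Properties of certain $H$-spaces}, Quart. J. Math. Oxford \textbf{34} (1983), 201--209.

\bibitem[Rav78]{Rav78}
D.~C. Ravenel, \emph{The non-existence of odd primary Arf invariant elements in stable homotopy}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 429--443.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[SY61]{SY61}
N.~Shimada and T.~Yamanoshita, \emph{On triviality of the mod $p$ Hopf invariant}, Japan. J. Math. \textbf{31} (1961), 1--25.

\bibitem[Sta63]{Sta63}
J.~D. Stasheff, \emph{Homotopy associativity of $H$-spaces, I, II}, Trans. Amer. Math. Soc. \textbf{108} (1963), 275--312.

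\bibitem[Sul74]{Sul74}
D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[TW18]{TW18}
S.~Theriault and J.~Wu, \emph{Anick spaces and Kac--Moody groups}, Algebr. Geom. Topol. \textbf{18} (2018), 4305--4328.

\end{thebibliography}

\end{document}
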